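\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\title{\large\textbf{Liouville theorems beyond the critical hyperbola\\
for the fractional H\'enon-Lane-Emden system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Lu and Zhang proved that the fractional H\'enon-Lane-Emden system has no
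positive entire solution below the critical hyperbola. For every order
$0<s<1/2$ we extend this conclusion to an open set of supercritical
parameters, without symmetry or growth assumptions. For fixed powers and fixed
nonnegative weights, not both zero, no positive solution exists once $s$ is
small. On the hyperbola, existence is equivalent to
$\frac1{p+1}+\frac1{q+1}>1-2s$ in two settings: for arbitrary solutions when
one equation is linear, and for radial solutions with arbitrary powers. In
dimension two these equivalences require a sign condition on the weights.
\par\smallskip\noindent
\textbf{Keywords:} Fractional H\'enon-Lane-Emden system, supercritical
exponents, Liouville theorem, Pohozaev identity.
\par\smallskip\noindent
\textbf{AMS Subject Classification (2020):} 35R11, 35B53, 35B33, 45G15.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The critical hyperbola and the order one half}

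We consider positive solutions of
\begin{equation}\label{system}
\begin{cases}
(-\Delta)^su=|x|^av^p,\\
(-\Delta)^sv=|x|^bu^q,
\end{cases}
\qquad x\in\R^N.
\end{equation}
Two numbers govern the problem:
\[
\gamma=\frac{N+a}{p+1}+\frac{N+b}{q+1}-(N-2s),\qquad
S=\frac1{p+1}+\frac1{q+1}.
\]
The curve $\gamma=0$ is the critical hyperbola. The parameters are subcritical
if $\gamma>0$ and supercritical if $\gamma<0$.

For $s=1$, Bidaut-V\'eron-Giacomini \cite{BG} showed that radial solutions
exist exactly when $\gamma\le0$. After partial results by Souplet
\cite{Souplet}, Phan \cite{Phan} and many others, all solutions with
$\gamma>0$ were excluded in the OpenAI preprint \cite{OpenAI}. That method was
carried to unweighted fractional systems by Mei-Wei \cite{MW}, to higher orders
by Le \cite{Le}, and to monotone nonlinearities by Mitidieri \cite{Mitidieri}.

Our starting point is the work of Li-Lu-Zhang \cite{LLZ}. For $N\ge2$, $0<s<1$,
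$a,b>-2s$ and $pq>1$, their main theorem \cite[Theorem 1.2]{LLZ} excludes
positive solutions when $\gamma>0$. They also construct radial solutions
\cite[Theorem 4.11 and its proof]{LLZ} when
\begin{equation}\label{exist}
\gamma\le0\qquad\text{and}\qquad S>1-2s.
\end{equation}
Their theorem is therefore optimal for $s\ge1/2$. For $s<1/2$ they exclude
solutions on two special families with $\gamma=0$ \cite[Theorem 1.4]{LLZ}. The
first is $p=q$, $a=b\ge a_*$, where
\[
a_*=\frac{2s(N-1)}{1-2s}.
\]
The second is $N=2$, $q=1$, $b<0$, $S=1-2s$. In both cases the system reduces
to one equation, and reflection on the cylinder yields finite energy.

The number $a_*$ occurs earlier in the scalar existence theorem of
Barrios-Quaas \cite{BQ}, and $S=1-2s$ is the endpoint of the radial
Stein-Weiss inequality; see De N\'apoli-Drelichman-Dur\'an \cite{DDD}. Some
supercritical solutions with $S\le1-2s$ do exist, by Cheng-Gui-Hu \cite{CGH}
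for $a=b=0$ and by Hasegawa-Ikoma-Kawakami \cite{HIK} for the scalar equation.
A supercritical Liouville theorem must thus make use of the weights.

\subsection{The solution class and the main results}

Throughout the paper,
\begin{equation}\label{par}
N\ge2,\qquad 0<s<\tfrac12,\qquad a,b>-2s,\qquad p,q>0,\qquad pq>1.
\end{equation}
The operator $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We work in the class used
in \cite{LLZ}.

\begin{definition}
A \emph{positive solution} is a pair
$u,v\in C(\R^N)\cap C^{1,1}_{\rm loc}(\R^N\setminus\{0\})$, integrable against
$(1+|x|)^{-N-2s}$, which is positive and satisfies \eqref{system} at every
$x\ne0$.
\end{definition}

The first three theorems concern all positive solutions. For comparison with
the first, note that $\gamma>0$ can be written as
$\frac a{p+1}+\frac b{q+1}>N(1-S)-2s$.

\begin{theorem}\label{small}
There is a constant $C_N$, depending only on $N$, such that under \eqref{par}
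no positive solution exists if
\begin{equation}\label{smallcond}
\frac a{p+1}+\frac b{q+1}\ge C_N\,s\,\min\Bigl\{p+\frac1p,\ q+\frac1q\Bigr\}.
\end{equation}
\end{theorem}

For fixed $p,q$ and $s\to0$, the threshold of \cite{LLZ} tends to $N(1-S)>0$,
while this one tends to zero. In particular, if $a,b\ge0$ are fixed and not both
zero, there is no positive solution for small $s$. By \cite{CGH} this fails for
$a=b=0$.

The next result applies to every $s<1/2$.

\begin{theorem}\label{open}
Let $N\ge2$ and $0<s<1/2$. Suppose that $p_0\ge q_0>0$ satisfy
\begin{equation}\label{opencond}
\frac1{p_0+1}+\frac1{q_0+1}<\frac{4(1-2s)}{(m_0+1)^2},\qquad
m_0=\frac{p_0+1}{q_0+1},
\end{equation}
and define $a_0,b_0$ by
$\frac{N+a_0}{p_0+1}=\frac{N+b_0}{q_0+1}=\frac{N-2s}2$. Then no positive
solution exists for $(a,b,p,q)$ in some neighborhood of $(a_0,b_0,p_0,q_0)$ in
$\R^4$.
\end{theorem}

For each ratio $m_0$, condition \eqref{opencond} holds for all large powers.
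For $m_0=1$ it is optimal by \eqref{exist}.

When one equation is linear we obtain an explicit second hyperbola. It crosses
the critical one exactly where $S=1-2s$.

\begin{theorem}\label{linear}
Assume \eqref{par}, $q=1$ and $N+a>2$. No positive solution exists if
\begin{equation}\label{second}
\frac{N+a-2}{p+1}+\frac{N+b-2}{q+1}\ge N-2+2s.
\end{equation}
\end{theorem}

The second family of \cite{LLZ} is a case of equality in \eqref{second}. For
radial solutions the powers are unrestricted.

\begin{theorem}\label{radial}
Assume \eqref{par}, $a\ge b$ and $N+b\ge2$. No radial positive solution exists
if
\begin{equation}\label{radcond}
\frac{a-b}{p+1}\ge(1-2s)(a_*-b).
\end{equation}
\end{theorem}

The conditions $N+a>2$ and $N+b\ge2$ are automatic for $N\ge3$. The cases $p=1$
and $a\le b$ follow by exchanging the equations.

\begin{corollary}\label{class}
Assume \eqref{par}.
\begin{enumerate}[label=\textup{(\roman*)}]
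\item If $\gamma=0$, $q=1$ and $N+a>2$, a positive solution exists if and only
if $S>1-2s$.
\item If $\gamma=0$ and $N+\min\{a,b\}\ge2$, a radial positive solution exists
if and only if $S>1-2s$.
\item The weights $a,b$ admit a radial positive solution for some $(p,q)$ if
and only if $\min\{a,b\}<a_*$.
\end{enumerate}
\end{corollary}

\begin{remark}
We expect that on the critical hyperbola a positive solution exists if and only
if $S>1-2s$, with no further hypothesis. We do not prove this. Nonradial
solutions outside the ranges of Theorems \ref{small}--\ref{linear} are not
treated, and Theorem \ref{radial} omits negative weights in dimension two.
\end{remark}

All proofs use the Pohozaev identity for the singular fields $|x|^{-\kappa}x$,
in the manner of Morawetz estimates. Section \ref{prelim} records this
identity. Section \ref{general} proves Theorems \ref{small} and \ref{open}, and
Section \ref{radsec} proves Theorem \ref{radial}. Section \ref{linsec} contains
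the proofs of Theorem \ref{linear} and Corollary \ref{class}.

\section{Notation and preliminary results}\label{prelim}

From now on $(u,v)$ is a positive solution. By \cite[Theorem 1.2]{LLZ} we may,
and always do, assume
\begin{equation}\label{gneg}
\gamma\le0.
\end{equation}

\subsection{Potentials and tails}

Put $F=|x|^bu^q$, $G=|x|^av^p$, $D=x\cdot\nabla$, and
\[
K(x)=c_{N,s}|x|^{2s-N},\qquad
c_{N,s}=\frac{\Gamma(N/2-s)}{4^s\pi^{N/2}\Gamma(s)}.
\]
Let $\Omega_j=\{2^j\le|x|<2^{j+1}\}$. For a pair $(x,y)$ we write
\[
r_-=\min\{|x|,|y|\},\quad r_+=\max\{|x|,|y|\},\quad \tau=\frac{r_-}{r_+},\quad
h=\log\frac{|x|}{|y|}.
\]
The scaling exponents $\alpha,\beta>0$ are determined by $q\alpha-\beta=b+2s$
and $p\beta-\alpha=a+2s$.

\begin{proposition}[{\cite[Propositions 2.3, 2.4, 2.6 and Lemma 2.5]{LLZ}}]
\label{known}
One has $u=K*G$ and $v=K*F$. Both functions are smooth off the origin, and
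$|x|(|\nabla u|+|\nabla v|)$ is bounded near it. For all $R>0$,
\[
\int_{B_R}F\le CR^{N-2s-\beta},\qquad \int_{B_R}G\le CR^{N-2s-\alpha},\qquad
\int_{B_R}u\le CR^{N-\alpha}.
\]
\end{proposition}

Thus $d\pi=F(x)G(y)K(x-y)\,dx\,dy$ has marginals $Fu$ and $Gv$. For $\kappa>0$
set
\[
A=\frac{N+b-\kappa}{q+1},\qquad B=\frac{N+a-\kappa}{p+1},\qquad
\gamma_\kappa=\gamma+\kappa(1-S).
\]
Here $S<1$ because $pq>1$, and a computation gives
\begin{equation}\label{gk}
\gamma_\kappa=A+B+\kappa-(N-2s)=(1-S)(\alpha+\beta+\kappa+2s-N).
\end{equation}

\begin{lemma}\label{tail}
If $\gamma_\kappa>0$, then
\[
\iint_{r_+>R}(1+r_-)^{-\kappa}r_+^{2s-N}F(x)G(y)\,dx\,dy\longrightarrow0
\qquad(R\to\infty).
\]
If also $\kappa<N+\min\{a,b\}$, then $(1+r_-)^{-\kappa}$ may be replaced by
$(1+|h|)r_-^{-\kappa}$.
\end{lemma}
\begin{proof}
For $j\ge0$, the pairs with $|x|\le|y|$ and $y\in\Omega_j$ contribute at most
$C2^{-j\alpha}\sum_{i=0}^j2^{i(N-2s-\beta-\kappa)}$. This decays geometrically
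by \eqref{gk} and $\alpha>0$. In the second assertion the bound is multiplied
by $C(1+j)$, since $(1+|\log|x||)|x|^{-\kappa}F\in L^1(B_1)$. The pairs with
$|y|\le|x|$ are treated symmetrically.
\end{proof}

\subsection{The Pohozaev identity for radial fields}

For a radial function $\eta$, let $X(x)=\eta(x)x$ and
\begin{gather}
\Phi=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}
=\frac{\eta(x)+\eta(y)}2+\frac{(\eta(x)-\eta(y))(|x|^2-|y|^2)}{2|x-y|^2},
\label{Phi}\\
c_F=\frac{(N+b)\eta+D\eta}{q+1},\qquad c_G=\frac{(N+a)\eta+D\eta}{p+1},\notag\\
H_\eta(x,y)=c_F(x)+c_G(y)-(N-2s)\Phi.\notag
\end{gather}
The following is a variant of \cite[Lemma 3.1]{LLZ}. For identities with
general vector fields see also Djitte-Fall-Weth \cite{DFW}.

\begin{lemma}\label{poh}
If $\eta\in C_c^1(\R^N\setminus\{0\})$ is radial, then $\iint H_\eta\,d\pi=0$.
The same holds for radial $\eta\in C^1(\R^N\setminus\{0\})$ with bounded support
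and $|\eta|+|D\eta|\le C|x|^{-\kappa}$, where $0<\kappa<N+\min\{a,b\}$.
\end{lemma}
\begin{proof}
First let $\eta\in C_c^\infty(\R^N\setminus\{0\})$, and let $\varphi_\eps$ be
the flow of $X$. The difference $K(\varphi_\eps x-\varphi_\eps y)-K(x-y)$ is
$O(\eps)K(x-y)$, and it vanishes unless $x$ or $y$ lies in the support of
$\eta$. The push-forward of $F\,dx$ has density
$F-\eps\operatorname{div}(XF)+O(\eps^2)$, with an error supported in that set,
and likewise for $G$. Integrate the difference against $F(x)G(y)$ and
differentiate at $\eps=0$:
\begin{equation}\label{paired}
\int\eta F\,Du+\int\eta G\,Dv
=\iint F(x)G(y)\bigl(\eta(x)D_x+\eta(y)D_y\bigr)K(x-y).
\end{equation}
The right side is $-(N-2s)\iint\Phi\,d\pi$. Integration by parts turns the left
side into $-\int c_FFu-\int c_GGv$. The remaining cases follow by dominated
convergence, since \eqref{Phi} gives $|H_\eta|\le Cr_-^{-\kappa}$ and
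$|x|^{-\kappa}(Fu+Gv)$ is locally integrable.
\end{proof}

\section{Nonexistence for general powers}\label{general}

\subsection{The cutoff and distant pairs}

In this section $0<\kappa<N-2s$ and $\gamma_\kappa>0$. By \eqref{gneg},
\begin{equation}\label{Abounds}
0<A,B<N,\qquad N-2s-A>\frac\kappa{q+1},\qquad \frac{|b|}{q+1}\le N.
\end{equation}
Fix a nonincreasing $\chi\in C^2[0,\infty)$ with $\chi=1$ on $[0,1/2]$ and
$\chi(t)=(1-t)_+^{N+2}$ for $t\ge3/4$. For $R$ a large power of two, put
\[
\chi_R(x)=\chi(|x|/R),\qquad \eta=|x|^{-\kappa}\chi_R,\qquad
\varrho(x)=\tfrac1{100}\min\{|x|,(R-|x|)_+\}.
\]
Given $0<\theta\le1$, call $(x,y)$ \emph{close} if $|x-y|<\theta\varrho(x)$,
\emph{inner} if $r_+\le R/2$, and \emph{exceptional} if it is neither.

\begin{lemma}\label{edge}
The $\pi$-integral of $|H_\eta|+(1+|h|)(|D\eta(x)|+|D\eta(y)|)$ over the
exceptional pairs tends to zero as $R\to\infty$.
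\end{lemma}
\begin{proof}
The integrand vanishes for $r_-\ge R$, so let $r_-<R$. If
$|x-y|\ge\theta R/400$, then $|x-y|\ge cr_+$. Otherwise $|x|>R/4$, and hence
$(R-|x|)_+\le100|x-y|/\theta$. Therefore
\begin{equation}\label{alt}
|x-y|\ge cr_+,\quad\text{or}\quad
\eta+|D\eta|\le CR^{-\kappa}\bigl(|x-y|/R\bigr)^{N+1}\ \text{on }[x,y].
\end{equation}
In both cases $K(x-y)$ times the integrand is at most
$C(1+|h|)r_-^{-\kappa}r_+^{2s-N}$. Apply Lemma \ref{tail}.
\end{proof}

Since $c_{N,s}\asymp s$, the integral of $K$ over a cone of fixed aperture and
length $r$ with vertex $0$ is comparable to $r^{2s}$, uniformly in $s$.
Consequently, if $\Omega$ is a ball of radius $r$ or the annulus
$\{r\le|x|<2r\}$,
\begin{equation}\label{massu}
r^{2s}\int_\Omega G\le C(N)\int_\Omega u.
\end{equation}

\begin{lemma}\label{dyadic}
For $k\in\mathbb Z$, let $P_k$ consist of the inner pairs in
$\bigcup_j\Omega_j\times\Omega_{j+k}$ with $|x-y|\ge\varrho(x)$. Then
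\[
\iint_{P_k}|x|^{-\kappa}d\pi\le C(N)\,s\int_{B_{R/2}}|x|^{-\kappa}Fu\ \times
\begin{cases}2^{-kA},&k\ge0,\\ 2^{-|k|(N-2s-A)},&k<0.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $e_j=\int_{\Omega_j}|x|^{-\kappa}Fu$. H\"older's inequality,
\eqref{Abounds} and \eqref{massu} give
\[
\int_{\Omega_j}|x|^{-\kappa}F\le C2^{jA}e_j^{q/(q+1)},\qquad
\int_{\Omega_i}G\le C2^{i(N-2s-A)}e_i^{1/(q+1)}.
\]
On the pairs in question, $K(x-y)\le Cs\,2^{(2s-N)\max\{i,j\}}$ with $i=j+k$.
Multiply the three bounds and sum over $j$ by H\"older's inequality.
\end{proof}

\subsection{Small orders}

In this subsection $\theta=1$, $M=q+1/q$, and $C$ depends only on $N$. With
$\omega=(x-y)/|x-y|$, define
\begin{align*}
T_{ij}(x)&=\int_{|x-y|<\varrho(x)}
\bigl(\delta_{ij}-(N-2s)\omega_i\omega_j\bigr)K(x-y)G(y)\,dy,\\
T_0(x)&=\int_{|x-y|<\varrho(x)}\frac{|x-y|}{\varrho(x)}K(x-y)G(y)\,dy.
\end{align*}
Both are pointwise bounded by $Cu$. In norm they gain a factor $s$.

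\begin{lemma}\label{cz}
Let $q\ge4s$, $0<|x_0|<R$ and $Q=B_{\varrho(x_0)}(x_0)$. Then
\[
\|T_{ij}\|_{L^{q+1}(Q)}+\|T_0\|_{L^{q+1}(Q)}\le CsM\|u\|_{L^{q+1}(6Q)}.
\]
\end{lemma}
\begin{proof}
Write $\varrho_0=\varrho(x_0)$ and $G_0=G\mathbf1_{3Q}$. The untruncated kernel
of $T_{ij}$ is $\partial_i(z_jK(z))$, with Fourier transform
$2s\,\xi_i\xi_j|\xi|^{-2-2s}$. Let $\mathcal R_{ij}$ have the multiplier
$\xi_i\xi_j/|\xi|^2$. On $Q$, by \eqref{massu},
\[
|T_{ij}-2s\,\mathcal R_{ij}(K*G_0)|\le Cs\varrho_0^{2s-N}\int G_0
\le Cs\varrho_0^{-N}\int_{3Q}u.
\]
The norm of $\mathcal R_{ij}$ on $L^{q+1}(\R^N)$ is at most $CM$
\cite[Chapter II]{Stein}. We have $K*G_0\le u$, and
$K*G_0\le Cs|x-x_0|^{2s-N}\int G_0$ outside $6Q$. Since
$(N-2s)(q+1)-N\ge2s$, these bounds and \eqref{massu} give
$\|K*G_0\|_{L^{q+1}(\R^N)}\le C\|u\|_{L^{q+1}(6Q)}$. This proves the estimate
for $T_{ij}$.

For $t=|x-y|$ one has
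$tK(x-y)\le Cs\int_{B_{t/2}(y)}|x-z|^{1-N}K(z-y)\,dz$. Hence
$T_0(x)\le Cs\varrho_0^{-1}\int_{6Q}|x-z|^{1-N}u(z)\,dz$ on $Q$, and Young's
inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By symmetry the minimum in \eqref{smallcond} is $M$. Let $\sigma$ be the left
side of \eqref{smallcond}, and put $d=\sigma/(2N)$. Since
$\gamma=\sigma+2s-N(1-S)\le0$, we have $2d<1-S<\min\{1,q\}$. In particular
$q\ge4s$ if $C_N\ge2N$. Define $\kappa>0$ by $\gamma_\kappa=d$. Then
$(N-\kappa)(1-S)=\sigma+2s-d$, so
\begin{equation}\label{Alow}
\kappa<N-2s-d,\qquad A>\frac d{q+1}.
\end{equation}
Set $w=|x|^{-\kappa}(\chi_R+|D\chi_R|)\asymp|x|^{-\kappa}(1-|x|/R)_+^{N+1}$ and
$E=\int wFu$. We bound $H_\eta-d\,w(x)$ from below.

\emph{Close pairs.} One has $|\nabla X|\le Cw$ and
$|\nabla^2X|+|\nabla c_G|\le Cw/\varrho$. Taylor's formula gives
\begin{align*}
H_\eta={}&\bigl[(\gamma-2s)\eta-(1-S)D\eta\bigr](x)
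+\sum_{i,j}\partial_jX_i(x)\bigl(\delta_{ij}-(N-2s)\omega_i\omega_j\bigr)\\
&+O\bigl(w(x)|x-y|/\varrho(x)\bigr).
\end{align*}
The first bracket is at least $(d-2s)w$. Cover $B_R\setminus\{0\}$ by balls $Q$
as in Lemma \ref{cz}, so that the balls $6Q$ have bounded overlap. On each
$6Q$, the functions $w$ and $|x|^{b/(q+1)}$ vary by a bounded factor.
H\"older's inequality and Lemma \ref{cz} therefore give
$\int_QwF(|T_{ij}|+T_0)\le CsM\int_{6Q}wFu$. Thus the close pairs contribute at
least $-CsME$.

\emph{Inner pairs that are not close.} On $P_k$ with $|k|\le1$ we use
$|H_\eta|\le C|x|^{-\kappa}$. For $|k|\ge2$ we have $\tau\le1/2$ and
$\Phi\le r_+^{-\kappa}+2\tau r_-^{-\kappa}$. By \eqref{gk} and $A,B>0$,
\[
H_\eta\ge(d-\kappa)r_+^{-\kappa}-2N\tau r_-^{-\kappa}.
\]
It follows that on $P_k$,
\[
d\,w(x)-H_\eta\le C|x|^{-\kappa}\times
\begin{cases}d+\kappa2^{-k\kappa}+2^{-k},&k\ge2,\\
\kappa+2^{-|k|(1-\kappa)},&k\le-2.\end{cases}
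\]
Note that $N-2s-A+1-\kappa=1+B-d>1/2$. Sum the bounds of Lemma \ref{dyadic},
using \eqref{Abounds} and \eqref{Alow}. These pairs contribute at least
\[
-CsE\Bigl(1+\frac dA+\frac\kappa{N-2s-A}\Bigr)\ge-CsME.
\]

The exceptional pairs contribute $o(1)$ as $R\to\infty$, by Lemma \ref{edge}
and $w\le(1+1/\kappa)|D\eta|$. Lemma \ref{poh} now yields
$(d-CsM)E\le o(1)$. Since $E\ge\int_{B_1}Fu>0$, this is impossible when $C_N$
is large.
\end{proof}

\subsection{All orders below one half}

Put $\mu=(N-2s)/2$ and
\[
\Xi(x,y)=\mu\,\frac{h\,(|x|^2-|y|^2)}{|x-y|^2},\qquad 0\le\Xi\le C(1+|h|).
\]
We use the scalar inequality of Li-Lu-Zhang: if $\phi\ge0$ and
$\int|x|^{2s}\phi^2<\infty$, then
\begin{equation}\label{scalar}
\iint\bigl(\Xi-(1-2s)\bigr)K(x-y)\phi(x)\phi(y)\,dx\,dy\ge0.
\end{equation}
The left side is their dilation form on the cylinder, evaluated at
$|x|^{\mu+2s}\phi$. Its kernel on spherical means is positive by
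\cite[Lemma 5.2]{LLZ}, and its multipliers on the other harmonics are positive
by \cite[Lemma 5.4]{LLZ}. We shall apply \eqref{scalar} to the geometric mean
of the two sources.

We also need the ground state representation of Frank-Lieb-Seiringer
\cite[Proposition 4.1]{FLS}. Let $d^*x=|x|^{-N}dx$. There are constants
$c_0,c_1>0$ such that, with $J=c_1(|x||y|)^{\mu+2s}|x-y|^{-N-2s}$,
\begin{align*}
\mathcal Lf&:=|x|^{\mu+2s}(-\Delta)^s(|x|^{-\mu}f)
=c_0f+\int(f(x)-f(y))J\,d^*y,\\
\mathcal E(f)&:=\||x|^{-\mu}f\|_{\dot H^s}^2
=c_0\int f^2d^*x+\frac12\iint(f(x)-f(y))^2J\,d^*x\,d^*y.
\end{align*}
The functions $U=|x|^\mu u$ and $V=|x|^\mu v$ satisfy
\[
\mathcal LU=|x|^{a'}V^p,\qquad \mathcal LV=|x|^{b'}U^q,
\]
where $a'=N+a-\mu(p+1)$ and $b'=N+b-\mu(q+1)$.

\begin{proof}[Proof of Theorem \ref{open}]
Condition \eqref{opencond} gives $q_0>1$, so \eqref{par} holds near the given
point. Suppose that solutions exist along a sequence of parameters tending to
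it. We suppress the index, and $o(1)$ refers to this sequence. By symmetry we
may assume $m=(p+1)/(q+1)\ge1$. Choose $\kappa\to0$ with $\gamma/\kappa\to0$.
Then $\gamma_\kappa>0$ eventually, $a',b'\to0$, and $A,\alpha\to\mu$. Set
\[
\theta=\kappa^2,\qquad w=-D\eta/\kappa\ge\eta,\qquad E=\int wFu.
\]
For each member of the sequence, take $R$ so large that the integral in Lemma
\ref{edge} and the last error term of Step 3 are at most
$\kappa^2\int_{B_1}Fu\le\kappa^2E$.

\emph{Step 1: the Pohozaev identity.} We have $w=|x|^{-\kappa}$ in $B_{R/2}$
and $|\nabla\log w|\le C/(\kappa\varrho)$ in $B_R$. For a close or inner pair,
$\log w$ therefore oscillates by at most $C\kappa(1+|h|)$ between the radii
$r_-$ and $r_+$. By Lemma \ref{dyadic}, the inner pairs with $|h|>T\ge2$ have
$w(x)\pi$-measure at most $Ce^{-\mu T/2}E$. Hence
\begin{equation}\label{tight}
E':=\int wGv=(1+o(1))E,\qquad
\iint_{|h|>T}w(y)\,d\pi\le\bigl(Ce^{-\mu T/4}+o(1)\bigr)E.
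\end{equation}
By \eqref{Phi},
\begin{align*}
H_\eta={}&\frac{\eta(y)-\eta(x)}h\,\Xi
-\frac{\kappa w(x)}{q+1}-\frac{\kappa w(y)}{p+1}
+\frac\gamma2\bigl(\eta(x)+\eta(y)\bigr)\\
&+\frac12\Bigl(\frac{b'}{q+1}-\frac{a'}{p+1}\Bigr)\bigl(\eta(x)-\eta(y)\bigr).
\end{align*}
The quotient $(\eta(y)-\eta(x))/h$ is an average of $\kappa w$ between the two
radii. Divide the identity of Lemma \ref{poh} by $\kappa$ and use the preceding
bounds. This gives $\iint\Xi\,w(x)\,d\pi=(S+o(1))E$.

Now put $\phi=\sqrt{wFG}$. The kernel $\Xi K$ is symmetric and nonnegative, and
\[
w(x)F(x)G(y)+w(y)F(y)G(x)\ge2\phi(x)\phi(y).
\]
Therefore \eqref{scalar} gives
\begin{equation}\label{upper}
(1-2s)\int\phi\,K*\phi\le(S+o(1))E.
\end{equation}

\emph{Step 2: comparison of the components.} We localize an argument of Souplet
\cite{Souplet} and Phan \cite{Phan}. Fix $T\ge2$ and $y\ne0$. Let
$0\le\zeta\le1$ be smooth, with $\zeta(x)=1$ for $|h|\le T$ and $\zeta(x)=0$
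for $|h|\ge T+1$. Put
\[
V_1=|x|^\mu K*(\zeta F)\le V,\qquad
c^{q+1}=m\sup_{\operatorname{supp}\zeta}|x|^{b'-a'}.
\]
We claim that $V_1^m\le cU$. Since $V_1\to0$ at zero and at infinity,
$V_1^m-cU$ would otherwise have a positive maximum. At that point, convexity
and $m-1+mq=p$ give the contradiction
\[
0<\mathcal L(V_1^m-cU)\le mV_1^{m-1}\zeta|x|^{b'}U^q-c|x|^{a'}V^p
\le c|x|^{a'}\bigl(V_1^{m-1}(cU)^q-V^p\bigr)\le0.
\]
Define
\[
k=\frac1m,\qquad \upsilon=\frac{b'-a'}{p+1},\qquad
Z=\Bigl(\frac{Fu}{Gv}\Bigr)^{1/(p+1)}=\frac{|x|^\upsilon U^k}V,\qquad
I=\int wGvZ.
\]
At the point $y$ the claim yields
\[
v(y)Z(y)\ge m^{-1/(p+1)}e^{-(T+1)|\upsilon|}\int_{|h|\le T}K(x-y)F(x)\,dx.
\]
Integrate against $wG$, use \eqref{tight}, and let $T\to\infty$ after passing to
the limit along the sequence. We obtain
\begin{equation}\label{Ilow}
\liminf\,(I/E)^{p+1}\ge1/m_0.
\end{equation}

\emph{Step 3: a Stroock-Varopoulos inequality.} Let $\varpi=w|x|^\upsilon$,
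$\psi=(\varpi U^{1+k})^{1/2}$ and $\vartheta=4m/(m+1)^2\le1$. We show that
\begin{equation}\label{SV}
(\vartheta-o(1))\,\mathcal E(\psi)\le I+o(E).
\end{equation}
We have $I=\int\varpi U^k\mathcal LU\,d^*x$. The resulting double integral
converges absolutely, by Proposition \ref{known} and $s<1/2$. Hence
\begin{gather*}
I=c_0\int\psi^2d^*x+\frac12\iint\mathcal NJ\,d^*x\,d^*y,\\
\mathcal N=\bigl(U(x)-U(y)\bigr)\bigl(\varpi(x)U(x)^k-\varpi(y)U(y)^k\bigr).
\end{gather*}
For $t,t'>0$ we use the elementary inequalities
\[
(t-t')(t^k-t'^k)\ge\vartheta\bigl(t^{\frac{1+k}2}-t'^{\frac{1+k}2}\bigr)^2,
\qquad |t-t'|(t^k+t'^k)\le2|t^{1+k}-t'^{1+k}|;
\]
for the first see \cite{Var}. Write $\varpi(x)$ and $\varpi(y)$ as their mean
plus and minus half their difference, and apply Young's inequality. With
$\lambda=|\log(\varpi(x)/\varpi(y))|$ and any small $\eps>0$, this gives
\[
\mathcal N\ge(\vartheta-\eps)(\psi(x)-\psi(y))^2
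-C_\eps\lambda^2e^\lambda\bigl(\psi(x)^2+\psi(y)^2\bigr).
\]
On inner pairs $\lambda=|\upsilon-\kappa||h|$, so the last term integrates to
$o(1)\int\psi^2d^*x$. On the other close pairs
$\lambda\le C|x-y|/(\kappa\varrho(x))$, and its integral is at most
\[
C_\eps\kappa^{-2}\theta^{2-2s}\int_{R/4<|x|<R}\psi^2(R/\varrho)^{2s}d^*x
\le C_\eps\kappa^{2-4s}\mathcal E(\psi).
\]
The second inequality uses the part $|y|>R$ of the double integral in
$\mathcal E(\psi)$, where $\psi(y)=0$.

On exceptional pairs we use instead
\[
\mathcal N\ge(\psi(x)-\psi(y))^2-\varpi(x)U(x)^kU(y)-\varpi(y)U(y)^kU(x).
\]
By \eqref{alt}, $J\varpi(x)\le C_\kappa|x|^{\upsilon-\kappa}\tau^{\mu+2s}$
there, and likewise with $y$ in place of $x$. By Proposition \ref{known} and
$k\le1$, the averages of $U$ and $U^k$ on $\Omega_i$ are
$O(2^{i(\mu-\alpha)})$ and $O(2^{ik(\mu-\alpha)})$. Moreover
\[
\upsilon-\kappa+(1+k)(\mu-\alpha)=-\frac{\gamma_\kappa}{1-S}<0.
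\]
Since $\gamma_\kappa$ and $\mu-\alpha$ are small, dyadic summation bounds this
last error by $O(R^{-\gamma_\kappa/(1-S)})$. It is $o(E)$ by the choice of $R$.
As $\eps$ is arbitrary, \eqref{SV} follows.

\emph{Step 4: conclusion.} We have $|x|^{-\mu}\psi=\sqrt{wuvZ}$. Duality and
Jensen's inequality give
\[
\mathcal E(\psi)\int\phi\,K*\phi\ge\Bigl(\int\phi\,|x|^{-\mu}\psi\Bigr)^2
=\Bigl(\int wGvZ^{(p+2)/2}\Bigr)^2\ge E'I\,(I/E')^{p+1}.
\]
By \eqref{tight}, \eqref{Ilow} and \eqref{SV},
$\liminf E^{-1}\int\phi\,K*\phi\ge4/(m_0+1)^2$. Together with \eqref{upper},
this contradicts \eqref{opencond}.
\end{proof}

\section{Radial solutions}\label{radsec}

\subsection{The spherical mean of the kernel}

Let $W(r,r')$ be the mean of $K(x-y)$ over $|x|=r$, $|y|=r'$. The classical
formula for this mean and Euler's transformation give
\begin{equation}\label{hyper}
\begin{aligned}
W&=c_{N,s}r_+^{2s-N}\,{}_2F_1\bigl(\tfrac N2-s,1-s;\tfrac N2;\tau^2\bigr)\\
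&=c_{N,s}r_+^{2s-N}(1-\tau^2)^{2s-1}\,
{}_2F_1\bigl(s,\tfrac N2-1+s;\tfrac N2;\tau^2\bigr).
\end{aligned}
\end{equation}
Put $\Lambda(\tau)=r_-\partial_{r_-}\log W$. By homogeneity,
$r_+\partial_{r_+}\log W=2s-N-\Lambda$.

\begin{lemma}\label{kernel}
One has $(1-\tau)W\le Cr_+^{2s-N}$ and
\[
\frac{2(1-2s)\tau^2}{1-\tau^2}<\Lambda(\tau)\le\frac{C\tau^2}{1-\tau}.
\]
For every $\kappa\ge2$ and $r\ne r'$,
\[
\Theta_\kappa:=\bigl(r^{1-\kappa}\partial_r+r'^{1-\kappa}\partial_{r'}\bigr)W
+\bigl(N-2s-(1-2s)\kappa\bigr)r_+^{-\kappa}W>0.
\]
\end{lemma}
\begin{proof}
The last series in \eqref{hyper} has positive coefficients, and it converges at
$\tau=1$ because $s<1/2$. This gives the bound for $W$ and the lower bound for
$\Lambda$. The upper bound follows from \eqref{hyper} for $\tau\le1/2$, and
from $|\nabla K(x-y)|\le NK(x-y)/(r_+-r_-)$ otherwise. Finally,
\[
\Theta_\kappa=r_+^{-\kappa}W\bigl[(\tau^{-\kappa}-1)\Lambda-(1-2s)\kappa\bigr],
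\]
and $\kappa/(\tau^{-\kappa}-1)$ is decreasing in $\kappa$.
\end{proof}

\subsection{Removal of the cutoffs}

\begin{proof}[Proof of Theorem \ref{radial}]
Take $\kappa=N+b\ge2$, so that $A=0\le B$. By \eqref{gk}, condition
\eqref{radcond} has the equivalent forms
\begin{equation}\label{forms}
A+B\ge N-2s-(1-2s)\kappa,\qquad \gamma_\kappa\ge2s\kappa,\qquad
\gamma+\kappa(1-2s-S)\ge0.
\end{equation}
In particular $S\le1-2s$, by \eqref{gneg}. Since $F$ and $G$ are radial, we may
replace $H_\eta$ in Lemma \ref{poh} by
\[
\overline H_\eta=\bigl(\eta(r_-)-\eta(r_+)\bigr)\Lambda-(N-2s)\eta(r_+)
+c_F(x)+c_G(y).
\]

Let $\eta=|x|^{-\kappa}\chi_R$. Apply the identity to $\eta\,\zeta(|x|/\eps)$,
where $\zeta$ is smooth and nondecreasing, vanishes near zero, and equals one on
$[1,\infty)$. By Lemma \ref{kernel}, the first two terms are bounded by
$C\tau^2r_-^{-\kappa}\mathbf1_{\{r_-<R\}}$, uniformly in $\eps$. This bound is
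$\pi$-integrable. Indeed $\tau^2\le r_-^\delta r_+^{-\delta}$ for small
$\delta>0$, the function $K*(|\cdot|^{-\delta}(F+G))$ is locally bounded, and
$|x|^{\delta-\kappa}(F+G)$ is locally integrable. The terms of $c_F,c_G$
containing $\zeta'$ are nonnegative, and we discard them. The remaining terms
are nonnegative near zero. Dominated and monotone convergence give
\begin{equation}\label{radineq}
\iint\overline H_\eta\,W\,F(x)G(y)\,dx\,dy\le0.
\end{equation}

For $r_+\le R/2$, the first form of \eqref{forms} gives
$\overline H_\eta W\ge\Theta_\kappa$. For $r_-\ge R$ the integrand vanishes. On
the remaining pairs we claim that
\begin{equation}\label{raderr}
\overline H_\eta\ge-CR^{-\kappa}(1-\tau).
\end{equation}
For $\tau\le1/2$ this holds because $\eta$ is nonincreasing and
$c_F,c_G\ge-CR^{-\kappa}$. For $\tau>1/2$, the lower bound for $\Lambda$ and
Taylor's formula give
\[
\overline H_\eta\ge\bigl[\gamma\eta-(1-2s-S)D\eta\bigr](r_+)-CR^{-\kappa}(1-\tau).
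\]
The bracket is nonnegative, by $-D\eta\ge\kappa\eta$ and the last form of
\eqref{forms}. This proves \eqref{raderr}.

Combining \eqref{radineq}, \eqref{raderr} and Lemma \ref{kernel}, we find
\[
\iint_{r_+\le R/2}\Theta_\kappa F(x)G(y)
\le C\iint_{r_+>R/2}(1+r_-)^{-\kappa}r_+^{2s-N}F(x)G(y).
\]
The left side is positive and increasing in $R$. The right side tends to zero
by Lemma \ref{tail}, a contradiction.
\end{proof}

\section{Systems with one linear equation}\label{linsec}

We assume the hypotheses of Theorem \ref{linear} and take $\kappa=2$. Then
$A=(N+b-2)/2>-s$ and $B>0$, and \eqref{second} reads $d:=\gamma_2\ge4s$. From
\eqref{gneg} we get $1/2<S\le1-2s$, so $s<1/4$. We also get
$\nu:=N-4s-b>0$.

\subsection{A positive quadratic form}

The second component is $v=\int L(\cdot,y)G(y)\,dy$, where
\[
L(x,y)=\int K(x-z)|z|^bK(z-y)\,dz.
\]
This kernel is symmetric and homogeneous of degree $-\nu$, and
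\begin{equation}\label{Lbound}
L\le C|x-y|^{4s-N}r_+^b,\qquad |D_xL|+|D_yL|\le C(1+|h|^{-1})L.
\end{equation}
For the first bound, scale to $r_+=1$ and split the integral near $0$, $x$ and
$y$, using $-2s<b<N-4s$. For the second, take a radial field $X$ that equals the
identity near $x$, vanishes near $y$, and has Lipschitz constant at most
$C(1+|h|^{-1})$. Let $\varphi_\eps$ be its flow, and substitute
$z\mapsto\varphi_\eps z$ in the integral for
$L(\varphi_\eps x,\varphi_\eps y)$. Each factor, including the Jacobian, has
logarithmic derivative bounded by $C\operatorname{Lip}X$.

The same substitution shows that the proof of Lemma \ref{poh} applies to the
kernel $L$ and the pair $(G,G)$. With $L_1=\frac12(D_x-D_y)L$, it gives
\begin{equation}\label{pohL}
\begin{gathered}
\iint\mathcal H_\eta\,G(x)G(y)=0,\\
\mathcal H_\eta=(\eta(x)-\eta(y))L_1
+\Bigl[\gamma(\eta(x)+\eta(y))+\frac{D\eta(x)+D\eta(y)}{p+1}\Bigr]L.
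\end{gathered}
\end{equation}
Here $\eta$ has bounded support and $|\eta|+|D\eta|\le C|x|^{-2}$. This
singularity is allowed because $|\mathcal H_\eta|\le Cr_-^{-2}L$ and $N+a>2$.

Let $0\le f\le G$ be smooth off the origin, with bounded support and spherical
mean $\bar f$. The function $g(t,\omega)=e^{(A+2s)t}f(e^t\omega)$ lies in
$L^2(\R\times\Sph^{N-1})$. Let $\hat g_{\ell,k}(\xi)$ be the Fourier transforms
of its coefficients in an orthonormal basis of spherical harmonics, where $\ell$
is the degree. Define
\begin{gather*}
\mathcal Q(f)=\frac12\iint\mathcal H_{|x|^{-2}}f(x)f(y),\qquad
\mathcal Q_0(f)=\iint\Theta_2\,|x|^b(K*\bar f)(x)\,\bar f(y),\\
[f]^2=\sum_{\ell\ge1,\,k}\int_\R
\frac{\ell^2\,|\hat g_{\ell,k}|^2}{(\ell^2+\xi^2)^{1+2s}}\,d\xi.
\end{gather*}
As in \cite[Section 5.1]{LLZ}, we treat the spherical mean by a pointwise
inequality and the other harmonics by their multipliers.

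\begin{lemma}\label{form}
There is $c>0$ such that $\mathcal Q(f)\ge\mathcal Q_0(f)+c[f]^2$.
\end{lemma}
\begin{proof}
By approximation we may take $f\in C_c^\infty(\R^N\setminus\{0\})$. Then
$\mathcal Q(f)=\int|x|^{-2}f\,(D+B)Lf$, where $L$ also denotes the integral
operator. This form splits over spherical harmonics.

\emph{The spherical mean.} Put $u_1=K*\bar f$ and $F_1=|x|^bu_1$, and write
$r=|x|$, $r'=|y|$. Identity \eqref{paired} holds for $(F_1,\bar f)$ with
$\eta=r^{-2}$, since $r^{-1}\partial_rW$ is bounded near $r=0$. Thus
\begin{gather*}
\mathcal Q(\bar f)=\mathcal A+\iint
\bigl(r^{-1}\partial_r+r'^{-1}\partial_{r'}+Br'^{-2}\bigr)W\,F_1(x)\bar f(y),\\
\mathcal A=-\int r^{b-2}u_1Du_1\,dx.
\end{gather*}
If $A>0$, then $\mathcal A=A\iint r^{-2}WF_1\bar f$. If $A=0$, then
$\mathcal A\ge0$. If $A<0$, we show below that
$\mathcal A\ge A\iint r'^{-2}WF_1\bar f$. In each case $A+B\ge N-2+2s$ gives
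$\mathcal Q(\bar f)\ge\mathcal Q_0(f)$.

We need the classical formula, for a spherical harmonic $Y$ of degree $\ell$,
\begin{equation}\label{mellin}
K*(|x|^{-z-2s}Y)=\frac{|x|^{-z}Y}{\lambda_\ell(z)},\qquad
\lambda_\ell(z)=4^s\,
\frac{\Gamma(\frac{z+\ell}2+s)\,\Gamma(\frac{N+\ell-z}2)}
{\Gamma(\frac{z+\ell}2)\,\Gamma(\frac{N+\ell-z}2-s)}.
\end{equation}
It holds for $-\ell<\operatorname{Re}z<N-2s+\ell$, with the angular integral
taken first, and for Riesz kernels of any order in $(0,N)$; compare \cite{Ao}.

Suppose $A<0$, so that $N=2$ and $-2s<b<0$. Integration by parts gives
\[
\mathcal A=A\int r^{-2}F_1\,(u_1-u_1(0))\,dx
+Au_1(0)\int r^{b-2}(u_1-u_1(0))\,dx.
\]
Let $\sum e_n\tau^{2n}$ be the first series in \eqref{hyper}. Since
$0<e_n\le1$, we have $r^{-2}(W(r,r')-W(0,r'))\le r'^{-2}W(r,r')$. This bounds
the first term as required. Next,
\[
\int_0^\infty r^{b-1}\bigl(W(r,1)-W(0,1)\bigr)dr
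=c_{2,s}\sum_{n\ge0}e_n\Bigl(\frac1{2n+b}+\frac1{2n+2-2s-b}\Bigr).
\]
For $0<b<2-2s$ the right side equals
$\int_0^\infty r^{b-1}W(r,1)\,dr=1/(2\pi\lambda_0(b))$. By analytic
continuation it equals $1/(2\pi\lambda_0(b))<0$ for $-2s<b<0$. The second term
of $\mathcal A$ is therefore nonnegative.

\emph{The other harmonics.} Let $\ell\ge1$, $z=A+i\xi$, and
\[
x_1=A+\ell>0,\qquad x_2=N-2-2s-A+\ell=\tfrac\nu2-1+\ell>0.
\]
Apply \eqref{mellin} twice, and use
$\lambda_\ell(z-b-2s)=\overline{\lambda_\ell(z+2)}$. By Plancherel's theorem,
the multiplier of $|\hat g_{\ell,k}|^2$ in $\mathcal Q$ is
$|\lambda_\ell(z)|^{-2}\operatorname{Re}\mathcal M$, where
\[
\mathcal M=(d+i\xi)\frac{\lambda_\ell(z)}{\lambda_\ell(z+2)}
=(d+i\xi)\,\frac{(x_1+i\xi)(x_2+2s-i\xi)}{(x_1+2s+i\xi)(x_2-i\xi)}.
\]
Put $e=x_1-x_2=b+2s>0$ and $\Pi=(x_1+2s)x_2$. The denominator is
$P=\Pi+\xi^2-i(e+2s)\xi$, and $\mathcal M=(d+i\xi)(1+2s(e+2i\xi)/P)$.
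Expanding, and using $d\ge4s$, we find
\begin{align*}
|P|^2\operatorname{Re}\mathcal M
&=(\Pi+\xi^2)\bigl[d\Pi+(d-4s)\xi^2+2sde\bigr]
+\xi^2(e+2s)\bigl[d(e-2s)-2se\bigr]\\
&\ge d\Pi^2+\xi^2\bigl[d(\Pi-4s^2)+(d-2s)e(e+2s)\bigr]\\
&\ge d\Pi^2+d\xi^2\bigl(\Pi+\tfrac12e^2-4s^2\bigr).
\end{align*}
Now $\Pi+e^2/2\ge(x_1+x_2)^2/4\ge(\ell-s)^2$ and $s<1/4$, so the last
parenthesis is at least $\ell^2/4$. Also $\Pi\asymp\ell^2$,
$|P|\le C(\ell^2+\xi^2)$ and $|\lambda_\ell(z)|\le C(\ell^2+\xi^2)^s$. Hence
the multiplier is at least $c\ell^2(\ell^2+\xi^2)^{-1-2s}$.
\end{proof}

\subsection{Localization without an energy bound}

No bound on the energy of the solution is available. We absorb the cutoff
errors into the weaker seminorm $[\,\cdot\,]$ by iteration.

\begin{proof}[Proof of Theorem \ref{linear}]
Write $t=\log|x|$ and $t'=\log|y|$, and put
\[
\eps_T=\iint_{r_+\ge e^{T-1}}r_-^{-2}r_+^{-\nu}G(x)G(y).
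\]
Since $\alpha-\beta=b+2s$, we have $\int_{\Omega_j}|y|^{-\nu}G\le C2^{-j\beta}$.
The proof of Lemma \ref{tail} therefore shows that $\eps_T\to0$ as
$T\to\infty$.

Fix a smooth nonincreasing $\zeta$, equal to one on $(-\infty,0]$ and to zero on
$[1,\infty)$. For integers $T,j\ge0$ set
\begin{gather*}
t_j=T+1-2^{-j},\qquad \delta_j=2^{-j-2},\\
\zeta_{T,j}(t)=\zeta\Bigl(\frac{t-t_j}{\delta_j}\Bigr),\qquad
Y_j(T)=\mathcal Q(\zeta_{T,j}G)\ge0.
\end{gather*}
For fixed $T$, the numbers $Y_j(T)$ are bounded in $j$. Constants below are
independent of $T$ and $j$.

Abbreviate $\psi=\zeta_{T,j}$, and use \eqref{pohL} with
$\eta(t)=\int_t^\infty2e^{-2\sigma}\psi(\sigma)^2d\sigma$. Since
$\eta\le e^{-2t}\psi^2$ and $\gamma\le0$, we have
$\mathcal H_\eta\ge\psi(t)\psi(t')\mathcal H_{|x|^{-2}}+\mathcal R$, where
\begin{align*}
\mathcal R={}&L_1\int_t^{t'}2e^{-2\sigma}
\bigl[\psi(\sigma)^2-\psi(t)\psi(t')\bigr]d\sigma\\
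&+\Bigl(\gamma-\frac2{p+1}\Bigr)\bigl(\psi(t)-\psi(t')\bigr)
\bigl(e^{-2t}\psi(t)-e^{-2t'}\psi(t')\bigr)L.
\end{align*}
Thus $Y_j(T)\le\iint|\mathcal R|G(x)G(y)$. The remainder vanishes if
$t,t'\le t_j$ or if $t,t'\ge t_j+\delta_j$. By \eqref{Lbound},
$|\mathcal R|\le Cr_-^{-2}L$, and the pairs with $|h|\ge\delta_j$ contribute at
most $C\delta_j^{-N}\eps_T$.

Suppose that $|h|<\delta_j$ and $\mathcal R\ne0$. Then
$t,t'\in(T-\frac14,t_{j+1})$. On this range $G$ agrees with
\[
f=(\zeta_{T,j+1}-\zeta_{T-1,0})G\ge0,
\]
which is supported in $|t-T|\le1$. Taylor expansion about $(t+t')/2$ bounds the
integral in $\mathcal R$ by $Ce^{-2T}\delta_j^{-2}|h|^3$. Hence
$|\mathcal R|\le Ce^{-2T}\delta_j^{-2}h^2L$. Let $g$ correspond to $f$ as above.
By \eqref{Lbound}, these pairs contribute at most $C\delta_j^{-2}\mathcal I$,
where
\[
\mathcal I=\iint\Bigl(\frac{|x-y|^2}{|x||y|}\Bigr)^{(2+4s-N)/2}
g(x)g(y)\,d^*x\,d^*y.
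\]
Note that $\|g\|_{L^1}^2\le C\eps_T$. If $N=2$, the kernel is bounded on the
support of $g$, so $\mathcal I\le C\eps_T$. If $N\ge3$, then $2+4s<N$, and
\eqref{mellin} for the order $2+4s$ gives
\[
\mathcal I\le C\sum_{\ell\ge0,\,k}\int_\R
\frac{|\hat g_{\ell,k}|^2}{(1+\ell^2+\xi^2)^{1+2s}}\,d\xi.
\]
By the addition theorem,
$\sum_{\ell\le\ell_0,k}|\hat g_{\ell,k}|^2\le C\ell_0^N\|g\|_{L^1}^2$. In both
cases, for every $\ell_0\ge1$,
\[
\mathcal I\le C\ell_0^{-2}[f]^2+C\ell_0^N\eps_T.
\]
The triangle inequality and Lemma \ref{form} give
$[f]^2\le C(Y_{j+1}(T)+Y_0(T-1))$. Take $\ell_0$ to be a large fixed multiple of
$\delta_j^{-1}$. Then
\[
Y_j(T)\le2^{-N-3}\bigl(Y_{j+1}(T)+Y_0(T-1)\bigr)+C2^{(N+2)j}\eps_T.
\]
Iteration in $j$ yields $Y_0(T)\le\frac12Y_0(T-1)+C\eps_T$, so $Y_0(T)\to0$. But
Lemmas \ref{form} and \ref{kernel} give
$Y_0(T)\ge\mathcal Q_0(\zeta_{0,0}G)>0$ for every $T$. This contradiction proves
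the theorem.
\end{proof}

\subsection{The existence criteria}

\begin{proof}[Proof of Corollary \ref{class}]
Existence in (i) and (ii) follows from \eqref{exist}. If $\gamma=0$ and
$S\le1-2s$, then $\gamma_\kappa\ge2s\kappa$ for every $\kappa>0$. For
$\kappa=2$ this is \eqref{second}. For $a\ge b$ and $\kappa=N+b$ it is
\eqref{radcond}. Theorems \ref{linear} and \ref{radial} give the converse
statements.

For (iii), let $a\ge b$. If $b\ge a_*$, then \eqref{radcond} holds for all
$(p,q)$. If $b<a_*$, then $(1-2s)(N+b)<N-2s$. Choose $1/(q+1)=1-2s$ and $p$
large. Then $1-2s<S<1$ and $\gamma<0$, so \eqref{exist} provides a radial
solution.
\end{proof}

\end{document}
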